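\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\cvol}{\mathrm{vol}_{\mathbb{C}}\,}
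\newcommand{\pvol}{\mathrm{pvol}_{\mathbb{C}}\,}

\begin{document}
\title{Classification of hyperbolic Dehn fillings by complex volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon classified the long Dehn fillings of a two-cusped hyperbolic $3$-manifold by their pseudo complex volume. He conjectured that, for any number of cusps, this is the same as classifying them by complex volume. We prove that equal complex volumes force equal pseudo complex volumes, and equal Bloch invariants, for any number of cusps and in two ranges.

The first range consists of all but finitely many pairs of fillings with polynomially comparable coefficients, apart from certain mirror families which occur only for special cusp shapes. The second is a set of fillings of density one of an arbitrary manifold, each compared with all long fillings. In the second range the real volume already determines a filling up to finitely many fixed transformations.
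\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main result I}
Let $\M$ be an oriented hyperbolic $3$-manifold of finite volume with $n$ cusps, of shapes $\tau_1,\dots,\tau_n$. Let $\M_\alpha$ be its Dehn filling along $\alpha=(\alpha_1,\dots,\alpha_n)$, where $\alpha_i=p_i/q_i$. The \emph{size} of a slope is $\|p/q\|=\max(|p|,|q|)$, and a filling is \emph{long} if all its sizes exceed a suitable constant depending on $\M$.

In \cite{J1}, Jeon asked how $\alpha$ and $\alpha'$ are related when $\M_\alpha$ and $\M_{\alpha'}$ have the same volume, or the same complex volume $\cvol=\vol+\ii\,\mathrm{CS}\in\C/\ii\pi^2\Z$. He studied the question for the leading part of the complex volume, the \emph{pseudo complex volume}
\[
\pvol\M_\alpha:=\cvol\M-\frac{\pi}{2}\sum_{i=1}^n\lambda^i_\alpha \pmod{\ii\pi^2\Z},
\]
where the $\lambda^i_\alpha$ are the complex lengths of the core geodesics.

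\begin{theorem}[\cite{J1}]\label{jeon}
Let $n=2$. If two sufficiently long fillings of $\M$ have the same pseudo complex volume, then the slopes of one are, up to order, the images of the slopes of the other under elements of a fixed finite subset of $\mathrm{PGL}_2(\Q)$. Two such fillings also have the same complex volume.
\end{theorem}

The number of possibilities is bounded explicitly in \cite{J1} and, for cusp shapes in a common quadratic field and under a mild hypothesis, in \cite{J2}. Both papers are motivated by the following conjecture.

\begin{conjecture}[\cite{J1,J2}]\label{conj}
For any $n$, two Dehn fillings of $\M$ have the same complex volume if and only if they have the same pseudo complex volume.
\end{conjecture}

Jeon and Oh \cite{JO} proved this for long fillings when $n=1$. For a classification by complex volume one needs the ``only if'' direction, and to our knowledge it has been open for every $n\geq2$. The two equalities are of different natures. That of pseudo complex volumes is a multiplicative relation among algebraic numbers, so heights and Galois conjugation apply to it. That of complex volumes is a relation among values of the dilogarithm, and is not known to have any algebraic consequence in general. Ramakrishnan's conjecture predicts that it implies equality of Bloch invariants; see \cite{N,NY}.

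We need two definitions. A finite list of slopes is \emph{$\kappa$-balanced} if its largest size is at most the $\kappa$-th power of its smallest size. For a pair $(\alpha,\alpha')$ this refers to all $2n$ slopes. An element $g\in\mathrm{PGL}_2(\Q)$ is a \emph{similarity} from the $i$-th cusp to the $j$-th if $g(-\tau_i)=-\tau_j$, and a \emph{mirror similarity} if $g(-\tau_i)=-\overline{\tau_j}$. These are the maps induced on slopes by the rational linear maps between cusp lattices which are Euclidean similarities, preserving or reversing orientation respectively.

\begin{theorem}\label{main1}
Let $\M$ be an $n$-cusped hyperbolic $3$-manifold and $\kappa\geq1$. There is a finite set $\mathcal R$ of mirror similarities such that all but finitely many $\kappa$-balanced pairs $(\alpha,\alpha')$ with
\[
\cvol\M_\alpha=\cvol\M_{\alpha'}
\]
satisfy at least one of the following:
\begin{enumerate}
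\item $\M_\alpha$ and $\M_{\alpha'}$ have the same pseudo complex volume and the same Bloch invariant;
\item an element of $\mathcal R$ maps one of the $2n$ slopes to another.
\end{enumerate}
\end{theorem}

The second case cannot occur unless some $\tau_i$ is $\mathrm{PGL}_2(\Q)$-equivalent to some $\overline{\tau_j}$. Outside that case, the classification in \cite{J1,J2} thus holds for the complex volume of long balanced pairs. Under a condition on the field $K_0=\Q(\tau_1,\dots,\tau_n)$ and its complex conjugate $K_0^c$, we obtain a classification for every $n$.

\begin{theorem}\label{main2}
Let $\M$ and $\kappa$ be as above, and suppose $K_0\cap K_0^c\subset\mathbb R$.
\begin{enumerate}
\item There is a finite set $\mathcal S$ of similarities such that, for all but finitely many $\kappa$-balanced pairs with $\cvol\M_\alpha=\cvol\M_{\alpha'}$, every slope of $\alpha'$ is the image of a slope of $\alpha$ under an element of $\mathcal S$.
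\item Suppose also that the $\tau_i$ are pairwise inequivalent under $\mathrm{PGL}_2(\Q)$. Then there is $N$ such that every $\kappa$-balanced pair $\alpha\neq\alpha'$ with smallest size $h\geq N$ satisfies
\[
\mathrm{dist}\big(\cvol\M_\alpha-\cvol\M_{\alpha'},\ \ii\pi^2\Z\big)\geq h^{-N}.
\]
\end{enumerate}
\end{theorem}

The condition on $K_0$ holds, for instance, whenever the invariant trace field of $\M$ has odd degree. For the manifolds in (2), the theorem gives a quantitative form, for balanced pairs, of the conjecture in \cite{J0} that the complex volume is a complete invariant of long fillings. The same proof treats longer relations.

\begin{corollary}\label{cor}
Let $\M$ be one-cusped with $K_0\cap K_0^c\subset\mathbb R$. Given $\kappa$ and nonzero integers $\eps_1,\dots,\eps_k$, only finitely many $\kappa$-balanced lists of distinct long slopes $\alpha_1,\dots,\alpha_k$ satisfy $\sum_\nu\eps_\nu\,\cvol\M_{\alpha_\nu}=0$.
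\end{corollary}

\subsection{Main result II}
Earlier work on fillings of equal real volume concerns the filling of a single cusp \cite{HM,J3,JO}. Our second main result applies to the real volume for any $n$. It has no hypothesis on the cusp shapes and no balance condition. In exchange, it omits a set of fillings of density zero: the number of fillings with all sizes at most $Y$ has order $Y^{2n}$.

\begin{theorem}\label{main3}
Let $\M$ be an $n$-cusped hyperbolic $3$-manifold. There is a finite set $\mathcal S\subset\mathrm{PGL}_2(\Q)$ such that all but $O(Y^{2n-1})$ of the fillings $\alpha$ with sizes at most $Y$ have the following property. For every long filling $\alpha'$ with $\vol\M_{\alpha'}=\vol\M_\alpha$:
\begin{enumerate}
\item there is a permutation $\sigma$ with $\alpha'_{\sigma(i)}=g_i(\alpha_i)$ for all $i$, where $g_i\in\mathcal S$ is a similarity or a mirror similarity from the $i$-th cusp to the $\sigma(i)$-th;
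\item $\M_\alpha$ and $\M_{\alpha'}$ are scissors congruent;
\item if their complex volumes agree, then so do their pseudo complex volumes and their Bloch invariants.
\end{enumerate}
\end{theorem}

In particular, if the $2n$ numbers $\tau_i,\overline{\tau_i}$ are pairwise inequivalent under $\mathrm{PGL}_2(\Q)$, then almost every filling is distinguished from all other long fillings by its volume.

\subsection{Remarks on the approach}
The complex volume of a filling is given by a convergent power series, with coefficients in a number field, in $\pi$ and in small algebraic quantities made from the slopes. By Liouville's inequality, points over a number field which approach the origin at a polynomial rate satisfy no more analytic relations than algebraic ones. The presence of $\pi$ allows one extra relation. An equality of complex volumes, however, gives two real equations. A functional transcendence argument turns this count into the inequality of Theorem \ref{key}, from which all our results follow.

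The use of an auxiliary polynomial at the limit point is classical; see \cite{CZ} for related results on analytic hypersurfaces. The transcendence argument is the method of Ax \cite{Ax}, extended to one integral of logarithms. General theorems of that kind are proved in \cite{BCFN,GK}, but we give a direct proof of the form we need. For two cusps, relations like those in Lemma \ref{structure}(2) appear in \cite{J1}.

We do not prove Conjecture \ref{conj} in full. For a mirror pair, the two real equations may be dependent. If one slope is larger than every power of the others, its contribution to the Chern--Simons invariant is uncontrolled at their scale. In both situations one equation remains, and we obtain only Theorem \ref{main3}. Our constants are ineffective.

\subsection{Outline of the paper}
Section \ref{prelim} collects the background. In Section \ref{field} we attach a differential field to a sequence of fillings, and in Section \ref{ineq} we prove the key inequality. Section \ref{zero} describes the subspaces it produces. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{proofI}, and Theorem \ref{main3} in Section \ref{proofII}.

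\section{Preliminaries}\label{prelim}
\subsection{Holonomy variety}
Choose meridians and longitudes so that $\mathrm{Im}\,\tau_i>0$, and let $u_i,v_i$ be their logarithmic holonomies. The deformations of the complete structure form a germ $\X$ at the origin of $\C^{2n}$, the \emph{analytic holonomy variety}, with coordinates $z=(u_1,v_1,\dots,u_n,v_n)$.

\begin{theorem}[\cite{Th,NZ,PP}]\label{potential}
The germ $\X$ is the graph $v_i=\frac12\partial\Phi/\partial u_i$, where $\Phi(u)=\sum\tau_iu_i^2+\cdots$ is holomorphic and even in each variable. The functions $L_i=e^{v_i}$ are algebraic over $\Q(M_1,\dots,M_n)$, where $M_i=e^{u_i}$.
\end{theorem}

Thus $v_i=u_i(\tau_i+O(|u|^2))$. The Taylor coefficients of $\Phi$ lie in a number field, because the expansion of $L_i$ in the $M_j-1$ has only finitely many conjugates under $\mathrm{Aut}\,\C$. Put
\[
\omega(z,z')=\sum_i(v_iu_i'-u_iv_i'),\qquad F=\Phi-\sum_iu_iv_i.
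\]
Then $\omega$ vanishes on each tangent space of $\X$, and $dF=\omega(z,dz)$ on $\X$.

\subsection{Dehn filling points}
Write $w=2\pi\ii$, and normalize slopes by $q_i>0$. The \emph{Dehn filling point} $z=z(\alpha)$ of a long filling is the unique point of $\X$ near the origin with
\begin{equation}\label{dehn}
p_iu_i+q_iv_i=w\qquad(1\leq i\leq n).
\end{equation}
It satisfies $|u_i|\asymp\|\alpha_i\|^{-1}$. Choose integers $r_i,s_i$, of absolute value at most $\|\alpha_i\|$, with $p_is_i-q_ir_i=1$. Set $\ell(z)=\sum(r_iu_i+s_iv_i)$, which is bounded independently of $\alpha$.

\begin{theorem}[\cite{NZ,Y}]\label{volume}
Modulo $\ii\pi^2\Z$,
\[
\pvol\M_\alpha-\cvol\M\equiv\frac{w\,\ell(z)}{4\ii},\qquad
\cvol\M_\alpha-\cvol\M\equiv\frac{w\,\ell(z)+F(z)}{4\ii}.
\]
In particular,
\begin{equation}\label{real}
\vol\M-\vol\M_\alpha=-\frac14\mathrm{Im}\Big(F(z)+\sum_iu_i\overline{v_i}\Big)\asymp\sum_i\|\alpha_i\|^{-2}.
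\end{equation}
\end{theorem}

In Section \ref{proofII} we also leave a set $I$ of cusps unfilled. This means setting $u_i=v_i=0$ for $i\in I$ and deleting these coordinates; Theorem \ref{potential} and the formulas for the real volume persist. The equations \eqref{dehn} say that $u$ is a fixed point of the contraction $u\mapsto\big(w/(p_i+q_iv_i/u_i)\big)_i$. Hence leaving $I$ unfilled changes $z$, and by \eqref{real} the volume, by
\begin{equation}\label{unfill}
O\big(\max\nolimits_{i\in I}\|\alpha_i\|^{-1}\big).
\end{equation}

\subsection{Systems and weights}
A \emph{system} is a list of cusped manifolds $\M_1,\dots,\M_k$, repetitions allowed, each with a nonempty set of cusps to be filled. Number these cusps $1,\dots,m$. To each $\M_\nu$ we attach two \emph{blocks}: its analytic holonomy variety and the complex conjugate germ. Accordingly we use the index set
\[
J=\{1,\dots,m\}\cup\{\bar1,\dots,\bar m\},\qquad H=\bigoplus_{i\in J}\Q^2 .
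\]
The index $\bar\imath$ has shape $\tau_{\bar\imath}=\overline{\tau_i}$ and carries the same integers $p_i,q_i,r_i,s_i$ as $i$. A filling of the system gives a point $\zeta=(z,\bar z)\in H_\C$ on the product of the blocks.

A \emph{weight} $c\in\Q^k\times\Q^k$ assigns a rational number to each block, the conjugate blocks coming second. Let $\omega_c$ and $F_c$ be the corresponding linear combinations of the forms $\omega$ and the functions $F$ of the blocks. On a conjugate block, $F$ has conjugate coefficients. For $\eps\in\Z^k$, let $\Delta_\eps$ be the sum, with coefficients $\eps_\nu$, of the changes in complex volume under filling, and define $\ell_\eps$ likewise. For $i\in J$ we write $\eps_i$ for the coefficient of the manifold to which $i$ belongs. Theorem \ref{volume} gives
\begin{align}
4\ii\,\Delta_\eps&\equiv F_{(\eps,0)}(\zeta)+w\,\ell_\eps(z)\pmod{w^2\Z},\label{cx}\\
8\ii\,\mathrm{Re}\,\Delta_\eps&=F_{(\eps,-\eps)}(\zeta)+w\big(\ell_\eps(z)+\ell_\eps(\bar z)\big).\label{re}
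\end{align}
A pair of fillings of $\M$ is a filling of the system $(\M,\M)$, for which we always take $\eps=(1,-1)$.

\subsection{Isotropic subspaces}
The next proposition supplies the geometric conclusions of our theorems. For rational holonomy varieties, compare the results on Bloch invariants in \cite{Ch,J1,JO}.

\begin{proposition}\label{isotropic}
For the system $(\M,\M)$, let $W\subset H$ be a $\Q$-subspace. The following hold for all sufficiently long $\alpha,\alpha'$ with $\zeta\in W_\C$.
\begin{enumerate}
\item If $\omega_{(\eps,0)}$ vanishes on $W$, then $\M_\alpha$ and $\M_{\alpha'}$ have the same Bloch invariant. Their complex volumes agree if and only if their pseudo complex volumes agree.
\item If $\omega_{(\eps,-\eps)}$ vanishes on $W$, then $\M_\alpha$ and $\M_{\alpha'}$ are scissors congruent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be the weight in question. The product of the blocks meets $W_\C$ in a germ with finitely many irreducible components. For sufficiently long fillings, $\zeta$ lies on one of them, say $Z$. On $Z$ we have $dF_c=0$ and $F_c(0)=0$, so $F_c(\zeta)=0$. By Theorem \ref{volume}, this proves the second assertion of (1).

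Fix an ideal triangulation of $\M$ whose tetrahedra are nondegenerate, possibly flat, in the complete structure. Its shapes $x_a$ deform holomorphically over $\X$. We use three known facts.
\begin{itemize}
\item The Bloch invariant $\beta\in\mathcal B(\overline\Q)$ of $\M$, or of a long filling, is $\sum_a[x_a]$ at the corresponding point \cite{NY}.
\item On the gluing variety, $\sum_ax_a\wedge(1-x_a)$ is, modulo torsion, a fixed rational multiple of $\sum_iM_i\wedge L_i$ \cite{NZ,Ch}.
\item An element of $\mathcal B(\overline\Q)$ is zero if the Bloch--Wigner dilogarithm $D$ vanishes on all its Galois conjugates \cite{Bo,Su}.
\end{itemize}
Let $G$ be the product of four copies of the gluing variety, one for each block. The shapes map $Z$ into an irreducible component $G'$ of the preimage in $G$ of the subtorus $\exp W_\C$. This component is defined over $\overline\Q$, and it contains the algebraic points $P$ and $P_0$ corresponding to $\zeta$ and $0$.

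Give each shape $x_a$ the weight $c_a$ of its block. Since $\omega_c|_W=0$, the symbol $\sum c_a\,x_a\wedge(1-x_a)$ vanishes modulo torsion on $G'$, and hence on each Galois conjugate of $G'$. So $\sum c_aD(x_a)$ is constant on the complex points of each conjugate. By the third fact, $\sum c_a[x_a(P)]=\sum c_a[x_a(P_0)]$, and the right side is zero.

In case (1) this says $\beta(\M_\alpha)=\beta(\M_{\alpha'})$. In case (2) it says that $\beta-\bar\beta$ is the same for the two manifolds, and this element determines the scissors congruence class \cite{DS,N}.
\end{proof}

\section{The differential field of a sequence of fillings}\label{field}

\begin{convention}
In Sections \ref{field}--\ref{zero} we fix a system and a sequence of $\kappa$-balanced fillings of it whose smallest size $h$ tends to infinity. We also fix a non-principal ultrafilter on $\mathbb N$, to which ``almost all terms'' refers. The index of the term is suppressed. A sequence of numbers is \emph{negligible} if, for each $\mu$, its absolute value is at most $h^{-\mu}$ for almost all terms.
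\end{convention}

\subsection{Coordinates}
Let $K\subset\C$ be a number field, stable under complex conjugation, which contains the Taylor coefficients of the potentials $\Phi$. Put $A_i=p_i+\tau_iq_i$ for $i\in J$, so that $|A_i|\asymp\|\alpha_i\|$, and put $\eta=1/\lfloor h^{1/3}\rfloor$. Let $y_1,\dots,y_N$ be the numbers
\[
\eta,\qquad \frac1{\eta^2A_i},\qquad\frac{\eta q_i}{A_i},\qquad\frac{\eta r_i}{A_i},\qquad\frac{\eta s_i}{A_i}\qquad(i\in J),
\]
and let $y_0=\eta w$. All of them are $O(\eta)$. The numbers $y_1,\dots,y_N$ lie in $K$ and have logarithmic height $O(\log h)$; this is where the balance condition is used. By Liouville's inequality there is an integer $C$ such that each $P\in K[Y_1,\dots,Y_N]$ satisfies, at every term,
\begin{equation}\label{liouville}
P(y)=0\quad\text{or}\quad|P(y)|\geq c_P\,h^{-C\deg P},
\end{equation}
with $c_P>0$ independent of the term.

Let $\mathcal O=K\{Y_0,\dots,Y_N\}$ be the ring of convergent power series with coefficients in $K$, and let $\mm$ be its maximal ideal.

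\begin{lemma}\label{series}
Each coordinate of $\zeta/\eta$ is, for all large terms, the value at $y$ of a fixed element of $\mm$.
\end{lemma}

\begin{proof}
Write $v_i=\tau_iu_i+f_i(u)$, where $f_i$ vanishes to order at least three, and put $u=\eta U$. Then \eqref{dehn} and its conjugate become
\[
U_i+\frac{\eta q_i}{A_i}\cdot\frac{f_i(\eta U)}{\eta^2}=\pm\,y_0\cdot\frac1{\eta^2A_i}\qquad(i\in J).
\]
This is a system of convergent equations over $K$ in $U$ and $y$, whose Jacobian in $U$ at the origin is the identity. Since $U\to0$ along the sequence, the implicit function theorem applies.
\end{proof}

Consider the two ideals
\[
\pp_0=\{f\in\mathcal O: f(y)=0\text{ for almost all terms}\},\qquad
\pp_\infty=\{f\in\mathcal O: f(y)\text{ is negligible}\}.
\]
Both are prime, since we use an ultrafilter. Let $\pp$ be either one, and set
\[
R=\mathcal O/\pp,\qquad\F=\mathrm{Frac}\,R,\qquad E=K(y_1,\dots,y_N)\subset\F,
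\]
where $y_a$ now also denotes the class of $Y_a$. We regard $p_i,q_i,r_i,s_i$ as elements of $E$, and $w=y_0/\eta$ as a nonzero element of $\F$. The coordinates of $\zeta$ and the $F_c(\zeta)$ are elements of $\mm R$, and \eqref{dehn} holds in $\F$.

By \eqref{liouville}, an identity in $E$ holds if and only if it holds for almost all terms. In particular each slope $\alpha_i\in E$ is transcendental over $\Q$. Complex conjugation of values induces an automorphism of $\F$, which preserves $E$, sends $w$ to $-w$, and exchanges $z$ and $\bar z$.

\subsection{Derivations}
Weierstrass division holds in $\mathcal O$, because formal division over $K$ agrees with convergent division over $\C$. Hence $\mathcal O$ is Noetherian, and $R$ is a finite extension of a convergent power series ring $K\{t_1,\dots,t_\rho\}$ with $t_a\in\mm R$; see \cite[\S45]{Na}. The derivations $\partial/\partial t_a$ extend uniquely to derivations $\partial_1,\dots,\partial_\rho$ of $\F$. An element killed by all of them is called a \emph{constant}.

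\begin{lemma}\label{derivations}
\begin{enumerate}
\item For $f\in\mathcal O$ we have $\partial_af(y)=\sum_b\frac{\partial f}{\partial Y_b}(y)\,\partial_ay_b$.
\item The restrictions of $\partial_1,\dots,\partial_\rho$ to $E(w)$ are linearly independent over $\F$.
\item Constants are algebraic over $K$, and the only constant in $\mm R$ is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $R$ is finite over $K\{t\}$, there is a nonzero $x\in R$ with $x\,\partial_aR\subset R$. The difference of the two sides in (1), multiplied by $x$, is a derivation $\mathcal O\to R$. It kills polynomials and maps $\mm^\mu$ into $\mm^{\mu-1}R$, so it is zero by Krull's intersection theorem. By (1), a combination of the $\partial_a$ which kills every $y_b$ kills every $t_a$. This proves (2).

Differentiating the minimal polynomial of a constant over $\mathrm{Frac}\,K\{t\}$ shows that its coefficients are constants of that field, so they lie in $K$. For a constant in $\mm R$, the constant term of this polynomial lies in $K\cap\mm R=0$. This proves (3).
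\end{proof}

The arithmetic input of the paper is the following.

\begin{proposition}\label{dimension}
We have $\rho\geq\mathrm{trdeg}_KE$.
\end{proposition}

\begin{proof}
Suppose $\rho+1$ of the elements $y_1,\dots,y_N$ are algebraically independent over $K$. The polynomials of degree at most $b$ in them form a $K$-space of dimension at least $b^{\rho+1}/(\rho+1)!$. Since $R$ is finite over $K\{t\}$, we have $\dim_KR/\mm^\mu R=O(\mu^\rho)$. Take $\mu=4Cb$ with $b$ large. Then some nonzero such polynomial $P$ lies in $\pp+\mm^\mu$. For almost all terms,
\[
0<|P(y)|=O(\eta^\mu)=O(h^{-4Cb/3}),
\]
which contradicts \eqref{liouville}.
\end{proof}

\section{The key inequality}\label{ineq}

\subsection{Formulation}
Define three subspaces of $H_\F$, whose coordinates we write as $(\dot u_i,\dot v_i)_{i\in J}$:
\[
\LL:\ p_i\dot u_i+q_i\dot v_i=0,\qquad
\TT:\ \dot v_i=\sum_j\frac{\partial v_i}{\partial u_j}(\zeta)\,\dot u_j,\qquad
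\TT_0:\ \dot v_i=\tau_i\dot u_i .
\]
The last two are the tangent spaces to the product of the blocks at $\zeta$ and at $0$. Every $\omega_c$ vanishes on $\TT$.

Clearly $\LL\cap\TT_0=0$. Also $\LL\cap\TT=0$, because the matrix $A_i^{-1}(p_i\delta_{ij}+q_i\,\partial v_i/\partial u_j)$ is congruent to the identity modulo $\mm R$ by Lemma \ref{series}. For a $\Q$-subspace $W\subset H$, define the \emph{defects}
\begin{align*}
\delta(W)&=\dim W-\dim(W_\F\cap\LL)-\dim(W_\F\cap\TT),\\
\delta_0(W)&=\dim W-\dim(W_\F\cap\LL)-\dim(W_\F\cap\TT_0).
\end{align*}
The equations of $\TT$ reduce to those of $\TT_0$ modulo $\mm R$, and reduction cannot increase the rank of a matrix. Therefore
\begin{equation}\label{semi}
0\leq\delta_0(W)\leq\delta(W).
\end{equation}

\begin{definition}
Let $V\subset H$ be the smallest $\Q$-subspace with $\zeta\in V_\F$. A weight $c$ is a \emph{relation} if $F_c(\zeta)\in E(w,\zeta)$. Let $e$ be the dimension of the $\Q$-space of forms $\omega_c|_V$, where $c$ runs over the relations.
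\end{definition}

If $\Delta_\eps\equiv0$ along the sequence, then $(\eps,0)$ is a relation by \eqref{cx}. Indeed, the integer implicit there is bounded, so it is the same for almost all terms. By conjugation $(0,\eps)$ is then a relation too. If only $\mathrm{Re}\,\Delta_\eps=0$, then $(\eps,-\eps)$ is a relation by \eqref{re}. When $\pp=\pp_\infty$, it is enough that these equalities hold up to a negligible error.

\begin{theorem}\label{key}
We have $\delta(V)+e\leq1$.
\end{theorem}

\subsection{Proof}
Let $\Omega$ be the space of K\"ahler differentials of $\F$ over $K$. Each $\partial=\partial_a$ defines a linear functional $\iota_\partial$ on $\Omega$, and a Lie derivative $\mathcal L_\partial(f\,dg)=\partial f\,dg+f\,d(\partial g)$. The map $f\mapsto d(\exp f)/\exp f$ from $\mm R$ to $\Omega$ is $\Q$-linear. Applying it to $\zeta$ gives an element $\xi\in V\otimes\Omega$. Put $\theta=d\zeta-\xi$. By Lemma \ref{derivations}(1),
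\begin{equation}\label{rules}
\iota_\partial\xi=\partial\zeta\in\TT,\qquad\mathcal L_\partial\xi=d(\partial\zeta),\qquad\partial F_c(\zeta)=\omega_c(\zeta,\partial\zeta).
\end{equation}

\begin{claim}\label{tangent}
We have $\xi\in\TT\otimes_\F\Omega$.
\end{claim}

\begin{proof}
On each block, $L_i$ is an algebraic power series in the $M_j-1$. The algebraic power series form the henselization of $K[M]$ at $(1,\dots,1)$ \cite[\S44]{Na}. So the $L_i$ come from an \'etale $K[M]$-algebra, and in its module of K\"ahler differentials $dL_i=\sum_j(\partial L_i/\partial M_j)\,dM_j$. Algebraic series converge, so this algebra maps to $R$ by $M_j\mapsto\exp u_j$. The image of the identity in $\Omega$ is the claim.
\end{proof}

Let $d=\dim V$, and let $\zeta_a,\xi_a,\theta_a$ be the coordinates of $\zeta,\xi,\theta$ in a basis of $V$. By the minimality of $V$, the $\zeta_a$ are linearly independent over $\Q$. Choose relations $c_1,\dots,c_e$ whose forms are linearly independent on $V$. For each weight $c$ put
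\[
\gamma_c=dF_c(\zeta)+\omega_c(\zeta,\theta-\xi)\in\Omega.
\]

\begin{claim}\label{ax}
The $d+e$ forms $\theta_1,\dots,\theta_d,\gamma_{c_1},\dots,\gamma_{c_e}$ are killed by every $\iota_\partial$ and are linearly independent over $\F$.
\end{claim}

\begin{proof}
The first assertion follows from \eqref{rules}. So does $\mathcal L_\partial\theta=0$. By \eqref{rules} and Claim \ref{tangent},
\[
\mathcal L_\partial\gamma_c=\omega_c(d\zeta,\partial\zeta)+\omega_c(\partial\zeta,\theta-\xi)=-2\,\omega_c(\partial\zeta,\xi)=0.
\]
Hence any dependent subfamily of these forms is dependent over the constants. To see this, take a shortest linear dependence, scale one coefficient to $1$, and apply the $\mathcal L_\partial$.

Suppose $\sum k_a\theta_a=0$ with constants $k_a$. Write $k_a=\sum_bn_{ab}k'_b$, with $n_{ab}\in\Z$ and constants $k'_b$ linearly independent over $\Q$. Put $x_b=\exp\sum_an_{ab}\zeta_a$. Then $\sum k'_b\,dx_b/x_b$ is exact. By the lemma of Ax and Rosenlicht (\cite{Ax}, \cite[Proposition 4]{Ro}), such a combination is exact only if every $x_b$ is algebraic over the ground field. So each $\sum_an_{ab}\zeta_a$ is a constant in $\mm R$, and is therefore zero. Thus all $k_a$ vanish, and the $\theta_a$ are independent.

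Write $(\omega_c^{ab})$ for the matrix of $\omega_c|_V$. The forms $\theta_a$ and $\xi_a$ are closed, so
\[
d\gamma_c=\sum_{a,b}\omega_c^{ab}\,(\theta_a+\xi_a)\wedge(\theta_b-\xi_b)=\sum_{a,b}\omega_c^{ab}\,\theta_a\wedge\theta_b .
\]
Here the mixed terms cancel by antisymmetry, and the terms $\xi_a\wedge\xi_b$ sum to zero by Claim \ref{tangent}. Now suppose $\sum l_j\gamma_{c_j}+\sum k_a\theta_a=0$ with constant coefficients. Applying $d$ and using the independence of the $\theta_a$, we get $\sum l_j\omega_{c_j}|_V=0$. So all $l_j$ vanish, and then so do all $k_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\Omega_0\subset\Omega$ be spanned by the differentials of the elements of $E(w)$. By Proposition \ref{dimension}, $\dim\Omega_0\leq\rho+1$. Let $\Omega_1$ be spanned by $\Omega_0$, the $d\zeta_a$ and the $\xi_a$. Since the $c_j$ are relations, $\Omega_1$ contains the forms of Claim \ref{ax}. The $\rho$ functionals $\iota_\partial$ are independent on $\Omega_1$ by Lemma \ref{derivations}(2). Hence
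\[
\dim\Omega_1\geq\rho+d+e.
\]
A linear functional $\varphi$ on $\Omega_1/\Omega_0$ is determined by $\varphi(d\zeta)$ and $\varphi(\xi)$. The first lies in $V_\F\cap\LL$, by differentiating \eqref{dehn} and its conjugate. The second lies in $V_\F\cap\TT$, by Claim \ref{tangent}. Hence
\[
\dim\Omega_1\leq\rho+1+d-\delta(V).
\]
Comparing the two bounds proves the theorem.
\end{proof}

\section{Subspaces of defect zero}\label{zero}

\begin{lemma}\label{structure}
Let $W\subset H$ be a $\Q$-subspace with $\delta_0(W)=0$. Then $J$ has a partition into classes with the following properties.
\begin{enumerate}
\item $W$ is the direct sum of its projections to the classes, each of even dimension, and $\dim(W_\F\cap\TT_0)=\frac12\dim W$.
\item If $i$ and $j$ are in the same class, there is a fixed $g\in\mathrm{PGL}_2(\Q)$ with $g(-\tau_i)=-\tau_j$ and, for almost all terms, $g(\alpha_i)=\alpha_j$. The indices $i$ and $\bar\imath$ are never in the same class.
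\item Suppose $\omega_{(\eps,-\eps)}$ vanishes on $W$. If $\eps_i\neq0$ and $W$ projects nontrivially to the $i$-th summand of $H$, then the class of $i$ contains an index $j$ with $\eps_i\eps_j<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi=(\Pi_i)_{i\in J}$ be the projection of $H_\F$ onto $\LL$ along $\TT_0$. If a line in $\F^2$ is labelled by the ratio $-\dot v/\dot u$, then $\Pi_i$ has image $\alpha_i$ and kernel $-\tau_i$. The hypothesis says that $\Pi$ preserves $W_\F$. Thus $\Pi\in\mathfrak A\otimes\F$, where
\[
\mathfrak A=\{X\in\mathrm{Mat}_2(\Q)^J: XW\subset W\}.
\]

We claim that $\mathfrak A$ maps onto each factor. Otherwise, by Burnside's theorem, its $i$-th projection preserves a line defined over $\overline\Q$, and also the complex conjugate line. Both are eigenlines of $\Pi_i$. Since $\alpha_i$ is transcendental, both must be the line $-\tau_i$, which is impossible as $\tau_i\notin\mathbb R$.

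The kernels of the maps $\mathfrak A\to\mathrm{Mat}_2(\Q)$ are therefore maximal two-sided ideals. Put $i$ and $j$ in the same class if their kernels agree. By the Chinese remainder theorem, $\mathfrak A$ is a product of copies of $\mathrm{Mat}_2(\Q)$, one for each class. Now (1) follows, because $W$ is an $\mathfrak A$-module and $\Pi$ is an idempotent of rank one in each copy.

Fix $i$. By the Skolem--Noether theorem, for each $j$ in its class there is $g_j\in\mathrm{GL}_2(\Q)$ with $X_j=g_jX_ig_j^{-1}$ for all $X\in\mathfrak A$. So $\Pi_j=g_j\Pi_ig_j^{-1}$, which gives the first assertion of (2). A rational M\"obius transformation fixing the transcendental $\alpha_i$ is the identity, which gives the second.

For (3), take a vector of $W$ with nonzero $i$-th component, and apply to it the matrix units of the class of $i$. This produces vectors $(n_jg_j\mathbf e_1)_j$ and $(n_jg_j\mathbf e_2)_j$ in $W$, supported on the class, with $n_j\in\Q$ and $n_i\neq0$. Here $\mathbf e_1,\mathbf e_2$ is the standard basis of $\Q^2$. The sign of $\det g_j$ is that of $\mathrm{Im}\,\tau_j/\mathrm{Im}\,\tau_i$. Evaluating $\omega_{(\eps,-\eps)}$ on the two vectors thus gives $\sum_j\eps_jn_j^2\,|\det g_j|=0$, and (3) follows.
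\end{proof}

\begin{lemma}\label{additive}
Let $\mathrm{pr}$ be the projection of $H$ onto the coordinates of a set of blocks. For a $\Q$-subspace $W$, put $W^0=W\cap\ker\mathrm{pr}$. Then
\[
\delta(W)\geq\delta(\mathrm{pr}\,W)+\delta(W^0),
\]
and likewise for $\delta_0$. If equality holds for $\delta_0$, then $\mathrm{pr}$ maps $W_\F\cap\TT_0$ onto $(\mathrm{pr}\,W)_\F\cap\TT_0$.
\end{lemma}

\begin{proof}
Each $S\in\{\LL,\TT,\TT_0\}$ is a direct sum over the blocks. So the sequence
\[
0\to W^0_\F\cap S\to W_\F\cap S\to(\mathrm{pr}\,W)_\F\cap S
\]
is exact, while $\dim W=\dim W^0+\dim\mathrm{pr}\,W$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{proofI}

\subsection{Preparations}
We keep the notation of Sections \ref{field}--\ref{zero}. Let $U$ and $\bar U$ be the projections of $V$ to the unbarred and the barred coordinates. Conjugation of $\F$, followed by the exchange of each $i$ with $\bar\imath$, fixes $\zeta$ and preserves $\LL$, $\TT$ and $\TT_0$. So it preserves $V$ and both defects, and it exchanges $U$ and $\bar U$.

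\begin{lemma}\label{dichotomy}
Suppose $(\eps,0)$ is a relation. Then either $\omega_{(\eps,0)}$ vanishes on $V$, or there are cusps $i\neq j$ and a fixed mirror similarity between them which maps $\alpha_i$ to $\alpha_j$ for almost all terms.
\end{lemma}

\begin{proof}
Suppose $\omega_{(\eps,0)}|_V\neq0$. By conjugation $\omega_{(0,\eps)}|_V\neq0$ as well. Theorem \ref{key} gives $e=1$ and $\delta(V)=0$, so Lemma \ref{structure} applies to $V$ by \eqref{semi}. If no class contained both an unbarred and a barred index, we would have $V=U\oplus\bar U$. The two forms would then be independent on $V$, contradicting $e=1$. So some class contains indices $i$ and $\bar\jmath$, and Lemma \ref{structure}(2) finishes the proof.
\end{proof}

\begin{proposition}\label{chiral}
Suppose the field $K_0$ generated by $\tau_1,\dots,\tau_m$ satisfies $K_0\cap K_0^c\subset\mathbb R$, and that $(\eps,0)$ is a relation with all $\eps_\nu\neq0$. Then for each cusp $i$ there are a cusp $j$ with $\eps_i\eps_j<0$ and a fixed similarity from $j$ to $i$ which maps $\alpha_j$ to $\alpha_i$ for almost all terms.
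\end{proposition}

\begin{proof}
A mirror similarity would put a cusp shape in $K_0\cap K_0^c$, so there is none. By Lemma \ref{dichotomy}, $\omega_{(\eps,0)}$ vanishes on $V$, and hence $\omega_{(\eps,-\eps)}$ vanishes on $U$. By \eqref{dehn}, $U$ projects nontrivially to every unbarred summand. In view of Lemma \ref{structure}, it suffices to prove $\delta_0(U)=0$.

Suppose not. By Theorem \ref{key}, Lemma \ref{additive} and \eqref{semi}, both defects equal $1$ on each of $U$, $\bar U$ and $V$. Let $U^0=V\cap U$ and $\bar U^0=V\cap\bar U$ be the kernels of the two projections of $V$. Lemma \ref{additive} shows that $\delta(U^0)=0$, and that $V\cap\TT_0$ maps onto both $U\cap\TT_0$ and $\bar U\cap\TT_0$. These three intersections are defined over $K$, so we may take them over $\C$.

The subspace $V$ induces a rational isomorphism $U/U^0\cong\bar U/\bar U^0$. By the surjectivity just noted, it identifies the images of $U\cap\TT_0$ and $\bar U\cap\TT_0$. The first image is defined over $K_0$ and the second over $K_0^c$. Hence
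\[
S=(U_\C\cap\TT_0)+U^0_\C
\]
is defined over $K_0\cap K_0^c\subset\mathbb R$.

Put $t=\dim(U\cap\TT_0)$ and $t^0=\dim(U^0\cap\TT_0)$. By Lemma \ref{structure}(1), $\dim U^0=2t^0$, so $\dim S=t+t^0$. Being real, $S$ contains $U_\C\cap\TT_0$ and its coordinatewise complex conjugate. These two subspaces meet trivially, as no $\tau_i$ is real. Therefore $t\leq t^0$.

The two defects agree on $U$ and on $U^0$. So $t$ and $t^0$ are also the dimensions of $U_\F\cap\TT$ and $U^0_\F\cap\TT$, and we conclude that $U_\F\cap\TT\subset U^0_\F$. In particular $\partial_az\in U^0_\F$ for all $a$. By Lemma \ref{derivations}(3), every rational linear form vanishing on $U^0$ then vanishes at $z$. But $U$ is the smallest $\Q$-subspace with $z\in U_\F$. So $U=U^0$, which contradicts $\delta(U)=1$.
\end{proof}

\subsection{Proofs}
Only finitely many $\kappa$-balanced lists of a given length have smallest size below a given bound. An infinite set of counterexamples therefore contains members with $h$ arbitrarily large.

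\begin{proof}[Proof of Theorem \ref{main1}]
Enumerate $\mathrm{PGL}_2(\Q)$, and let $\mathcal R_l$ be the set of mirror similarities among the first $l$ elements. Suppose the theorem fails. Then for each $l$ there is a $\kappa$-balanced pair with equal complex volumes and $h\geq l$, which satisfies neither (1) nor, for $\mathcal R=\mathcal R_l$, (2). Apply Lemma \ref{dichotomy} to this sequence, with $\pp=\pp_0$. Its second alternative is excluded by construction, so $\omega_{(\eps,0)}$ vanishes on $V$. Since $\pp=\pp_0$, we have $\zeta\in V_\C$ for almost all terms. By Proposition \ref{isotropic}, almost all terms satisfy (1), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If (1) fails, choose for each $l$ a pair with $h\geq l$ which is a counterexample for the similarities among the first $l$ elements of $\mathrm{PGL}_2(\Q)$. This sequence contradicts Proposition \ref{chiral}.

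If (2) fails, choose for each $l$ a counterexample with $N=l$. The differences of the complex volumes are negligible, so Proposition \ref{chiral} applies with $\pp=\pp_\infty$. By hypothesis, the similarities it gives join the two copies of the same cusp. The condition on $K_0$ implies that no $\tau_i$ is quadratic, so a rational M\"obius transformation fixing $-\tau_i$ is the identity. Hence $\alpha=\alpha'$ for almost all terms, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose there is a sequence of solutions with $h\to\infty$. Taking the limit of the real parts gives $\sum\eps_\nu=0$. So $\Delta_\eps\equiv0$ for the system of $k$ copies of $\M$. As in the previous proof, Proposition \ref{chiral} shows that two of the slopes coincide for almost all terms, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{proofII}

An equality of real volumes gives one relation, which Theorem \ref{key} tolerates. We therefore consider two equalities at once, and choose the second in general position with respect to the first.

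\begin{proposition}\label{two}
For each $l\in\mathbb N$ let $B_l$ be a set of long fillings $\alpha$ of $\M$, each with a chosen long partner $\alpha'$ of the same volume. Suppose that, for each $l$, the number of elements of $B_l$ with sizes at most $Y$ is not $O(Y^{2n-1})$. Then one can choose $\alpha\in B_l$, for infinitely many $l$, so that Theorem \ref{main3}(1) holds with $\sigma$ and the $g_i$ independent of $l$.

If $\max_i\|\alpha'_i\|\leq C'\max_i\|\alpha_i\|$ for all partners and a fixed $C'$, then the chosen pairs can also be required to satisfy Theorem \ref{main3}(2) and (3).
\end{proposition}

\begin{proof}
Enumerate $\mathrm{PGL}_2(\Q)$, and also the rational linear maps $\phi:\C^{8n}\to\C^2$. For each large $l$, choose $Y\geq l$ such that $B_l$ has more than $lY^{2n-1}$ elements with sizes at most $Y$. Among them we choose $\alpha^1$ and then $\alpha^2$ with the following properties, where $\zeta^1\in\C^{8n}$ is the point of $\alpha^1$ and its partner.
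\begin{enumerate}
\item[(a)] All sizes of $\alpha^1$ and $\alpha^2$ are at least $Y^{1/2}$.
\item[(b)] None of the first $l$ elements of $\mathrm{PGL}_2(\Q)$ maps $\alpha^\nu_i$ to $\alpha^\nu_j$, for $i\neq j$ and $\nu=1,2$.
\item[(c)] For each $i$ and each of the first $l$ maps $\phi$, the component $(u_i,v_i)$ of $z(\alpha^2)$ is at distance more than $Y^{-3}$ from $\phi(\zeta^1)$.
\end{enumerate}
This is possible. Condition (a) excludes $O(Y^{2n-1})$ fillings, and (b) excludes $O(lY^{2n-2})$. If two fillings violate (c) for the same $i$ and $\phi$, then subtracting their equations \eqref{dehn} gives $(p_i-\tilde p_i)u_i+(q_i-\tilde q_i)v_i=O(Y^{-2})$. A nonzero integer combination of $u_i$ and $v_i$ has absolute value $\gg Y^{-1}$, so the two fillings have the same $i$-th slope. Thus (c) also excludes $O(lY^{2n-2})$ fillings.

By \eqref{real}, the smallest size of a partner is comparable to that of $\alpha^\nu$. Fix an ultrafilter. Call a cusp of a partner \emph{visible} if, for some $\kappa$, its size is at most $Y^\kappa$ for almost all $l$. We leave the other cusps unfilled. By \eqref{unfill}, this changes the Dehn filling points and the volumes by negligible amounts. The result is a balanced sequence of fillings of a system of four copies of $\M$. We take $\pp=\pp_0$ if all cusps are visible, and $\pp=\pp_\infty$ otherwise.

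Write $H=H^1\oplus H^2$ according to the two pairs, and let $V^\nu$ be the projection of $V$ to $H^\nu$. The weight $(\eps,-\eps)$ of the $\nu$-th pair is a relation. Its form $\omega^\nu$ is nondegenerate on $H^\nu$. Let $e_\nu$ be the dimension of the space of forms on $V^\nu$ given by the relations supported on the $\nu$-th pair.

\begin{claim}\label{pairs}
Let $W\subset H^\nu$ satisfy $\delta(W)=0$ and $\omega^\nu|_W=0$. Suppose $W$ projects nontrivially to each of the $2n$ summands belonging to $\alpha^\nu$. Then $W$ is Lagrangian in $H^\nu$, and for almost all $l$ the $\nu$-th pair satisfies Theorem \ref{main3}(1) with fixed $\sigma$ and $g_i$.
\end{claim}

\begin{proof}
By (b) and Lemma \ref{structure}(2), the $2n$ indices of $\alpha^\nu$ lie in distinct classes. By Lemma \ref{structure}(3), each of these classes contains an index of the partner, which has at most $2n$ indices. So all cusps of the partner are visible, and each class contains exactly one of its indices. Lemma \ref{structure}(2) gives $\sigma$ and the $g_i$, and $\sigma$ is injective by (b). Finally, Lemma \ref{structure}(1) gives $\dim W\geq4n=\frac12\dim H^\nu$.
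\end{proof}

\begin{claim}\label{one}
For $\nu=1$ or $\nu=2$, we have $\delta(V^\nu)=e_\nu=0$.
\end{claim}

\begin{proof}
Suppose $\delta(V^1)+e_1\geq1$, and put $W=V\cap H^2$. By Theorem \ref{key} and Lemma \ref{additive},
\[
1\geq\delta(V)+e\geq\delta(W)+\delta(V^1)+e_1 .
\]
Hence $\delta(W)=0$ and $e=e_1$. The second equality means that the form of every relation, restricted to $V$, is pulled back from $V^1$. So for each relation $c$ supported on the second pair,
\begin{equation}\label{orth}
\omega_c(W,V^2)=0.
\end{equation}

Suppose $W$ projects trivially to the summand of the $i$-th cusp of $\alpha^2$. Then the projection of $V$ to that summand factors through $V^1$. So $(u_i,v_i)-\phi(\zeta^1)$ is negligible for a fixed $\phi$, contrary to (c). The barred summands are treated by conjugation. Thus Claim \ref{pairs} applies, and $W$ is Lagrangian for $\omega^2$. By \eqref{orth}, $V^2=W$. Hence $\delta(V^2)=0$, and \eqref{orth} also gives $e_2=0$.
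\end{proof}

Take $\nu$ as in Claim \ref{one}. By \eqref{dehn}, $V^\nu$ projects nontrivially to every summand of $H^\nu$, so Claim \ref{pairs} proves the first assertion. Under the hypothesis of the second assertion, all cusps are visible and $\pp=\pp_0$. The point of the $\nu$-th pair then lies in $V^\nu_\C$ for almost all $l$, and Proposition \ref{isotropic}(2) gives the scissors congruence. If the complex volumes of this pair differ for almost all $l$, there is nothing more to prove. Otherwise its weight $(\eps,0)$ is a relation. Since $e_\nu=0$, Proposition \ref{isotropic}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
There are $O(Y^{2n-2})$ fillings with sizes at most $Y$ which are not long, and we discard them. Let $B_l$ be the set of long $\alpha$ having a long partner of the same volume which violates (1) when $\mathcal S$ consists of the first $l$ elements of $\mathrm{PGL}_2(\Q)$. The first conclusion of Proposition \ref{two} is impossible for these sets. So some $B_l$ has $O(Y^{2n-1})$ elements with sizes at most $Y$, and we fix the corresponding $\mathcal S$.

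Now let $B$ be the set of long $\alpha$ having a long partner of the same volume which satisfies (1) but violates (2) or (3). Since $\mathcal S$ is finite, these partners satisfy $\max\|\alpha'_i\|\leq C'\max\|\alpha_i\|$. The second conclusion of Proposition \ref{two} is impossible for the constant sequence of sets $B$. So $B$ also has $O(Y^{2n-1})$ elements with sizes at most $Y$. Every long filling outside $B_l\cup B$ has the required property.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ax} J.~Ax, \textit{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.
\bibitem{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, J.~Nagloo, \textit{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.
\bibitem{Bo} A.~Borel, \textit{Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers}, Ann. Scuola Norm. Sup. Pisa \textbf{4} (1977), 613--636.
\bibitem{Ch} A.~Champanerkar, \textit{A-polynomial and Bloch invariants of hyperbolic 3-manifolds}, Ph.D. thesis, Columbia University (2003).
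\bibitem{CZ} P.~Corvaja, U.~Zannier, \textit{$S$-unit points on analytic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 76--92.
\bibitem{DS} J.~Dupont, C.-H.~Sah, \textit{Scissors congruences, II}, J. Pure Appl. Algebra \textbf{25} (1982), 159--195.
\bibitem{GK} Z.~Gao, B.~Klingler, \textit{The Ax--Schanuel conjecture for variations of mixed Hodge structures}, Math. Ann. \textbf{388} (2024).
\bibitem{HM} C.~Hodgson, H.~Masai, \textit{On the number of hyperbolic 3-manifolds of a given volume}, arXiv:1203.6551.
\bibitem{J0} B.~Jeon, \textit{Rigidity in hyperbolic Dehn filling}, with an appendix by I.~Agol, arXiv:1910.11159.
\bibitem{J3} B.~Jeon, \textit{On the number of hyperbolic Dehn fillings of a given volume}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3947--3969.
\bibitem{J1} B.~Jeon, \textit{Classification of hyperbolic Dehn fillings I}, Proc. Lond. Math. Soc. \textbf{130} (2025), e70017.
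\bibitem{J2} B.~Jeon, \textit{Classification of hyperbolic Dehn fillings II: Quadratic case}, arXiv preprint (2025).
\bibitem{JO} B.~Jeon, S.~Oh, \textit{Hyperbolic Dehn filling, volume, and transcendentality}, arXiv:2308.11574.
\bibitem{Na} M.~Nagata, \textit{Local Rings}, Interscience, New York (1962).
\bibitem{N} W.~Neumann, \textit{Hilbert's 3rd problem and invariants of 3-manifolds}, Geom. Topol. Monogr. \textbf{1} (1998), 383--411.
\bibitem{NY} W.~Neumann, J.~Yang, \textit{Bloch invariants of hyperbolic 3-manifolds}, Duke Math. J. \textbf{96} (1999), 29--59.
\bibitem{NZ} W.~Neumann, D.~Zagier, \textit{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.
\bibitem{PP} C.~Petronio, J.~Porti, \textit{Negatively oriented ideal triangulations and a proof of Thurston's hyperbolic Dehn filling theorem}, Expo. Math. \textbf{18} (2000), 1--35.
\bibitem{Ro} M.~Rosenlicht, \textit{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.
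\bibitem{Su} A.~Suslin, \textit{$K_3$ of a field, and the Bloch group}, Proc. Steklov Inst. Math. \textbf{183} (1991), 217--239.
\bibitem{Th} W.~Thurston, \textit{The Geometry and Topology of 3-manifolds}, Princeton University lecture notes (1979).
\bibitem{Y} T.~Yoshida, \textit{The $\eta$-invariant of hyperbolic 3-manifolds}, Invent. Math. \textbf{81} (1985), 473--514.
\end{thebibliography}
\end{document}
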